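# Khorami's universal coefficient theorem from Fermat's little theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khorami proved that the twisted $K$-homology of a space is obtained by a tensor product from the ordinary $K$-homology of the associated $\mathbb{CP}^\infty$-bundle, and that the higher Tor groups vanish. We give a short elementary proof. The higher Tor groups are torsion-free by Fermat's little theorem, and they vanish rationally because an operator that raises degree fixes no nonzero vector. The proof uses no information about $K_*K$, no comodules, no form of Snaith's theorem and no Künneth spectral sequence.

## 1. Introduction

### The theorem

Let $K$ be the periodic complex $K$-theory spectrum, with $K_*=\mathbb Z[t^{\pm1}]$. Let $G$ be a topological abelian group model of $\mathbb{CP}^\infty$, let $L$ be its canonical line bundle, and put $A=\Sigma^\infty_+G$. The action of line bundles on $K$-theory is given by a map of structured ring spectra $\lambda\colon A\to K$ representing $L\in K^0(G)$. All smash products below are derived.

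A twist $\tau\colon X\to BG=K(\mathbb Z,3)$ classifies a principal $G$-bundle $P_\tau\to X$. As in [3, 8], twisted $K$-homology is
$$K^\tau_*(X)=\pi_*\big(\Sigma^\infty_+P_\tau\wedge_A K\big).$$
Write $\hat K_*$ for $K_*$ with the $K_*(G)$-module structure induced by the action $A\wedge K\to K$.

**Theorem.** *Let $M$ be any $A$-module spectrum.*

**(a)** *For all $s>0$, we have $\operatorname{Tor}^{K_*(G)}_{s,*}(K_*(M),\hat K_*)=0$.*

**(b)** *The canonical map $M\wedge K\to M\wedge_AK$ induces a natural isomorphism*
$$K_*(M)\otimes_{K_*(G)}\hat K_*\;\cong\;\pi_*(M\wedge_AK).$$

*In particular, for every space $X$ and every twist $\tau$, the higher Tor groups of $K_*(P_\tau)$ with $\hat K_*$ vanish, and*
$$K^\tau_*(X)\cong K_*(P_\tau)\otimes_{K_*(\mathbb{CP}^\infty)}\hat K_*.$$

The last statement is the case $M=\Sigma^\infty_+P_\tau$, and it is Khorami's main theorem [8, Theorem 3.8]. There are no finiteness or connectivity hypotheses.

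### Previous work

Khorami's proof has four ingredients:

1. the Adams–Harris–Switzer computation of $K_*K$ [2], from which he shows that $K_*K$ is a localization of $K_*(G)$;
2. the explicit formula for the coaction of $K_*K$ on $K_*(G)$;
3. the Landweber exactness criterion of Laures and Hovey–Strickland [7], applied to the Hopf algebroid $(K_*(G),\,K_*K\otimes_{K_*}K_*(G))$;
4. a geometric resolution by comodules, and the resulting spectral sequence.

The later accounts [3, Theorem 7.9] and [11, Theorem 7] quote the result from [8]. In [9], Khorami describes the localization in (1) as crucial and points to its connection with Snaith's theorem [13], which says that $K$ is obtained from $A$ by inverting the Bott class.

Assuming Snaith's theorem gives the shortest route I know from existing results. It identifies the Bott localization of $K_*(M)$ with the extended module $K_*K\otimes_{K_*}\pi_*(M\wedge_AK)$, and a change of rings finishes the proof. This transfers the work to Snaith's theorem, which itself implies the localization statement in (1).

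### What is new

The contribution of this paper is a proof that needs none of (1)–(4) and does not use Snaith's theorem. It rests on an exact criterion, valid for arbitrary modules: the higher Tor groups vanish if and only if one explicit operator is injective *after tensoring with $\mathbb Q$* (Lemma 2). For $K_*(M)$, that injectivity is a matter of degrees (Lemma 3). To my knowledge this argument has not appeared before. It also shows that the single module $K_*(P_\tau)$ determines $K_*^{k\tau}(X)$ for every integer $k\ne0$ (Section 3).

Several ingredients have precedents. Lemma 1 is classical (compare [2]), as is the local structure of the ring of integer-valued polynomials [4]. We prove the little that we need of both. Sati and Westerland [12, Theorem 3.3] used $p$-th power relations to prove an analogue of Khorami's theorem for Morava $K$-theory, which is a characteristic $p$ relative of the first half of Lemma 2. The final comparison of homology theories is the method of Conner–Floyd [5] and Landweber [10].

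### Background

Besides elementary homological algebra and the formal properties of products, we use three textbook facts.

**(F1)** The $K_*$-module $K_*(G)$ is free on classes $\beta_0,\beta_1,\ldots\in K_0(G)$ with Kronecker pairings $\langle (L-1)^j,\beta_i\rangle=\delta_{ij}$ [1, Part II, §2].

**(F2)** The Chern character $K\to\bigvee_{j\in\mathbb Z}\Sigma^{2j}H\mathbb Q$ is multiplicative and is a rational equivalence. For every spectrum $M$ it therefore gives a natural isomorphism
$$\operatorname{ch}\colon K_n(M)\otimes\mathbb Q\;\cong\;\bigoplus_{j\in\mathbb Z}H_{n+2j}(M;\mathbb Q),$$
compatible with products and Kronecker pairings. In cohomology, $\operatorname{ch}L=e^c$, where $H^*(G;\mathbb Q)=\mathbb Q[c]$.

**(F3)** Every $A$-module is equivalent to a cell module [6, Chapter III, §2]. Thus it can be built from $A$ using shifts, wedges and cofibres.

## 2. The proof

Let $R=K_0(G)$, with the Pontryagin product. For $f\in R$ and $m\in\mathbb Z$, put
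$$f(m)=\langle L^m,f\rangle\in\mathbb Z.$$

**Lemma 1.** *This identifies $R$ with the ring $\{f\in\mathbb Q[x]: f(\mathbb Z)\subseteq\mathbb Z\}$, with $\beta_1=x$. Consequently $R\otimes\mathbb Q=\mathbb Q[x]$, and $f-f^p\in pR$ for every $f\in R$ and every prime $p$.*

*Proof.* The multiplication $G\times G\to G$ pulls $L$ back to $L\boxtimes L$, so $(fg)(m)=f(m)g(m)$. Expanding $L^m=(1+(L-1))^m$ and using (F1) gives $\beta_i(m)=\binom mi$. By Newton's interpolation formula, the polynomials $\binom xi$ form a $\mathbb Z$-basis of the integer-valued polynomials. This proves the identification. Finally, $(f-f^p)/p$ is integer-valued by Fermat's little theorem. ∎

By the definition of the Kronecker pairing, the action $A\wedge K\to K$ induces $f\mapsto\langle L,f\rangle=f(1)$ on $\pi_0$. We therefore regard $\mathbb Z$, $\mathbb Q$ and $\mathbb F_p$ as $R$-modules by letting $f$ act as $f(1)$.

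Call an $R$-module $N$ **good** if $x-1$ acts injectively on $N\otimes\mathbb Q$. Every submodule of a good module is good.

**Lemma 2.** *An $R$-module $N$ is good if and only if $\operatorname{Tor}_s^R(N,\mathbb Z)=0$ for all $s\geq1$.*

*Proof.* Let $s\ge1$. Fix a prime $p$, and let $\mathfrak m$ be the kernel of $R\to\mathbb F_p$. If $f\in\mathfrak m$, then $1-f^{p-1}\notin\mathfrak m$, while $f(1-f^{p-1})\in pR$ by Lemma 1. Hence $\mathfrak mR_{\mathfrak m}=pR_{\mathfrak m}$. Since $R$ is torsion-free and localizations are flat,
$$0\to R_{\mathfrak m}\xrightarrow{\ p\ }R_{\mathfrak m}\to\mathbb F_p\to0$$
is a flat resolution over $R$. So the first term vanishes in the exact sequence
$$\operatorname{Tor}^R_{s+1}(N,\mathbb F_p)\to\operatorname{Tor}^R_s(N,\mathbb Z)\xrightarrow{\ p\ }\operatorname{Tor}^R_s(N,\mathbb Z).$$
This holds for every $p$, so $\operatorname{Tor}_s^R(N,\mathbb Z)$ is torsion-free. It therefore vanishes exactly when its rationalization $\operatorname{Tor}_s^R(N,\mathbb Q)$ does.

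Since $\mathbb Q[x]=R\otimes\mathbb Q$, we have a second flat resolution over $R$:
$$0\to\mathbb Q[x]\xrightarrow{\ x-1\ }\mathbb Q[x]\to\mathbb Q\to0.$$
It shows that $\operatorname{Tor}_s^R(N,\mathbb Q)$ is zero for $s\geq2$, and is the kernel of $x-1$ on $N\otimes\mathbb Q$ for $s=1$. ∎

**Lemma 3.** *For every $A$-module $M$ and every $n$, the $R$-module $K_n(M)$ is good.*

*Proof.* By (F2), we have $\langle e^{mc},\operatorname{ch}x\rangle=\langle L^m,x\rangle=m$ for all integers $m$. Comparing coefficients of these polynomials in $m$ shows that $\operatorname{ch}x$ lies in $H_2(G;\mathbb Q)$. So the action of $x$ on
$$K_n(M)\otimes\mathbb Q\cong\bigoplus_jH_{n+2j}(M;\mathbb Q)$$
raises homological degree by $2$. A nonzero element $z$ of this direct sum has a nonzero component $z_0$ of lowest degree. The component of $(x-1)z$ in that degree is $-z_0\neq0$. ∎

**Proof of the Theorem.** We have $K_*(G)=R[t^{\pm1}]$, which is free over $R$, and $\hat K_*=K_*(G)\otimes_R\mathbb Z$. Flat base change gives
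$$\operatorname{Tor}^{K_*(G)}_{s,n}(K_*(M),\hat K_*)=\operatorname{Tor}_s^R(K_n(M),\mathbb Z)\qquad(s\geq0).$$
Part (a) now follows from Lemmas 2 and 3. The case $s=0$ identifies the tensor product in (b) with $K_*(M)\otimes_R\mathbb Z$.

For (b), let $q\colon M\wedge K\to M\wedge_AK$ be the canonical map. The two action maps $M\wedge A\wedge K\rightrightarrows M\wedge K$ become homotopic after composing with $q$. They send the external product of $z\in K_n(M)$ and $f\in R$ to $zf$ and $f(1)z$ respectively. Hence $q$ induces a natural $K_*$-linear map
$$\theta_M\colon K_*(M)\otimes_R\mathbb Z\longrightarrow\pi_*(M\wedge_AK).$$
For $M=A$, this is the isomorphism $R[t^{\pm1}]\otimes_R\mathbb Z\cong K_*$.

Both sides commute with shifts and take wedges to direct sums. The right side takes cofibre sequences of $A$-modules to long exact sequences, and we claim that the left side does too. Break the long exact $K$-homology sequence of a cofibre sequence into short exact sequences of $R$-modules
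$$0\to N'\to N\to N''\to0.$$
Each $N''$ is a submodule of the next term of the long exact sequence, so it is good by Lemma 3. Then $\operatorname{Tor}_1^R(N'',\mathbb Z)=0$ by Lemma 2. The short sequences therefore stay exact after applying $-\otimes_R\mathbb Z$, and splicing them proves the claim.

By the five lemma, the class of modules $M$ for which $\theta_M$ is an isomorphism is closed under cofibres. It is also closed under shifts and wedges, and it contains $A$. By (F3), it contains every $A$-module. ∎

## 3. All nonzero multiples of the twist

The proof used only one property of the evaluation point $1$, namely that it is nonzero. For $k\in\mathbb Z$, put $I_k=\{f\in R:f(k)=0\}$.

**Corollary.** *For every twist $\tau$ on $X$ and every integer $k\neq0$,*
$$K_*^{k\tau}(X)\cong K_*(P_\tau)\otimes_RR/I_k,$$
*and $\operatorname{Tor}_s^R(K_*(P_\tau),R/I_k)=0$ for $s>0$.*

*Proof.* The bundle $P_{k\tau}$ is obtained from $P_\tau$ by extending the structure group along the $k$-th power homomorphism $[k]\colon G\to G$. Hence
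$$K_*^{k\tau}(X)=\pi_*(\Sigma^\infty_+P_\tau\wedge_AK),$$
where $A$ now acts on $K$ through $\lambda\circ\Sigma^\infty_+[k]$. This map represents $L^k$, so the action induces $f\mapsto f(k)$ on $R$.

Repeat Section 2 with $f(k)$ in place of $f(1)$ and $x-k$ in place of $x-1$. The only other change is at the end of Lemma 3, where $-z_0$ becomes $-kz_0$. This is nonzero because $k\neq0$. ∎

**Example.** Let $X=K(\mathbb Z,3)$ and let $\tau$ be the identity. Then $P_\tau$ is contractible, so $K_0(P_\tau)=R/I_0$ and $K_1(P_\tau)=0$. For $k\neq0$, the integer-valued polynomial $\binom{x^2}{k^2}$ equals $0$ at $0$ and $1$ at $k$. Thus $I_0+I_k=R$, and
$$K_*^{k\tau}(K(\mathbb Z,3))=0.$$
In [8], this vanishing for general $k$ is deduced from the Anderson–Hodgkin computation of the $K$-theory of Eilenberg–Mac Lane spaces, which is not needed here.

The same example shows that the Corollary fails for $k=0$. Indeed $K_1(P_\tau)=0$, whereas $K_1(X)\otimes\mathbb Q$ contains $H_3(X;\mathbb Q)=\mathbb Q$.
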